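\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\SYT}{shSYT}
\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\FF{\mathcal{F}}
\newcommand\aaa{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\jj{{\mathbf j}}
\newcommand\uu{{\mathbf u}}
\newcommand\ww{{\mathbf w}}
\newcommand\xx{{\mathbf x}}
\newcommand\zero{{\mathbf 0}}
\newcommand\dom{\trianglerighteq}

\title{Generalized Pitman--Stanley polytope: vertices and windows}
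\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pitman and Stanley proposed a generalization of their polytope whose lattice points are plane partitions with entries $0,1,\ldots,m$. Dugan, Hegarty, Morales, and Raymond realized it as a flow polytope and used flows to determine which plane partitions are vertices. They deduced that the number of vertices is a polynomial in $m$, with a leading coefficient that counts shifted standard tableaux when the shape is straight and has distinct column lengths. We give a short, self-contained proof of their characterization for all skew shapes. It uses no flows, and it replaces their four conditions by one condition on rectangles of width two. We also give brief proofs of the flow realization and of their recurrence, binomial expansion, and leading term for the number of vertices.
\end{abstract}

\maketitle

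\section{Introduction}

For $\uu,\ww\in\RR^n$, write $\uu\dom\ww$ if $u_1+\cdots+u_i\geq w_1+\cdots+w_i$ for all $i$. Throughout, $n\geq1$ and $\aaa\dom\bb$ are vectors in $\NN^n$. The \emph{Pitman--Stanley polytope} \cite{PS} is
\[
\PS_n(\aaa,\bb):=\{\xx\in\RR^n_{\geq0}\mid \aaa\dom\xx\dom\bb\}.
\]
For $\bb=\zero$, Pitman and Stanley expressed its volume through parking functions and showed that it has the face lattice of a product of simplices. Baldoni and Vergne \cite{BV} identified it with a flow polytope, and Postnikov \cite{Po} with a generalized permutahedron.

A generalization, suggested in \cite[Sec.~5]{PS} and developed by Dugan, Hegarty, Morales, and Raymond \cite{DHMR}, replaces the vector $\xx$ by a matrix $(x_{ij})$ with columns $\xx_1,\ldots,\xx_m$:
\[
\PS_n^m(\aaa,\bb):=\{(\xx_1,\ldots,\xx_m)\in\RR_{\geq0}^{n\times m}\mid \aaa\dom\xx_1\dom\cdots\dom\xx_m\dom\bb\}.
\]
For $m=0$ this is a point. The lattice points of $\PS_n^m(\aaa,\bb)$ correspond to the plane partitions with entries at most $m$ of the skew shape $\lambda/\mu$ given by
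\[
\lambda_r:=a_1+\cdots+a_{n+1-r},\qquad \mu_r:=b_1+\cdots+b_{n+1-r}\qquad(1\leq r\leq n).
\]
The study in \cite{DHMR} starts from flows on a grid graph $G(n,m)$, recalled in Section~\ref{sec:flows}.

\begin{theorem}[{\cite[Thm.~3.4]{DHMR}}]\label{thm:flow}
The polytopes $\PS_n^m(\aaa,\bb)$ and $\FF_{G(n,m)}(\aaa,\bb)$ are integrally equivalent.
\end{theorem}

\subsection{Characterization of vertices}

The central result of \cite{DHMR} says which plane partitions are vertices. There they are described by four conditions, one for each relative position of two adjacent columns. We use a single condition, and check in Proposition~\ref{prop:same} that it is equivalent to those four (after a misprint is corrected, see Remark~\ref{rem:misprint}).

\begin{definition}\label{def:window}
A \emph{window} of a plane partition $\pi$ of shape $\lambda/\mu$ is a rectangle of cells $\{i,\ldots,k\}\times\{c,c+1\}\subseteq\lambda/\mu$, with $i\leq k$, such that
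\begin{equation}\label{eq:window}
\pi_{i-1,c+1}\geq\pi_{i,c}\qquad\text{and}\qquad \pi_{k,c+1}\geq\pi_{k+1,c}.
\end{equation}
An inequality that involves a cell outside $\lambda/\mu$ counts as true. We call $\pi$ a \emph{vertex plane partition} if the two columns of each of its windows are equal.
\end{definition}

\begin{theorem}[{\cite[Thm.~4.6]{DHMR}}]\label{thm:main}
The vertices of $\PS_n^m(\aaa,\bb)$ are exactly the lattice points that correspond to vertex plane partitions of shape $\lambda/\mu$ with entries at most $m$.
\end{theorem}

The proof in \cite{DHMR} applies Theorem~\ref{thm:flow} and the forest criterion of Gallo and Sodini \cite{GS}, decomposes an integer flow into noncrossing trajectories, and expresses acyclicity through their splits and merges. It then returns to plane partitions through a list of twenty local configurations.

Our proof needs none of these steps. The inequalities \eqref{eq:window} say that either column of a window may be overwritten by the other, and $\pi$ is the midpoint of the two results. Conversely, at a lattice point that is not a vertex, some connected region of equal partial sums can move. If these sums equal $c$, then the rows of the region form a window in columns $c$ and $c+1$.

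The setting of this argument is known. The partial sums appear in \cite[Sec.~5]{PS}. They turn $\PS_n^m(\aaa,\bb)$ into a \emph{marked order polytope} in the sense of Ardila--Bliem--Salazar \cite{ABS}. Such a realization was noted in \cite[Rem.~3.7]{DHMR} as a consequence of work of Liu--M\'esz\'aros--St.~Dizier \cite{LMS}, and Jochemko and Menon \cite[\S3.1]{JM} used it to prove Ehrhart positivity. The description of faces by connected regions (Lemma~\ref{lem:tiles}) is a case of a result of Pegel \cite[Prop.~3.2]{Pe}, with precursors in Stanley \cite{St} and De Loera--McAllister \cite{DM}. We include its short proof. Our contribution is the notion of a window and the direct passage between windows and these regions.

\subsection{Enumeration of vertices}

Write $v^{(n,m)}(\aaa,\bb)$ for the number of vertices of $\PS_n^m(\aaa,\bb)$, and $v^{(n,m)}(\aaa)$ when $\bb=\zero$. We reprove the three enumerative results stated in the introduction of \cite{DHMR}. In the first, $\chi(\aaa)$ is the indicator vector of the support of $\aaa$, and $\dom_1$ is the relation of \emph{$1$-domination} (Definition~\ref{def:onedom}).

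\begin{corollary}[{\cite[\S5.1]{DHMR}}]\label{cor:rec}
For $\aaa\in\NN^n$ and $m\geq1$,
\[
v^{(n,m)}(\aaa)=\sum_{\jj\in\{0,1\}^n:\ \chi(\aaa)\,\dom_1\,\jj}v^{(n,m-1)}(\jj).
\]
\end{corollary}

\begin{corollary}[{\cite[\S5.3]{DHMR}}]\label{cor:binom}
Let $p_{\aaa,\bb,k}$ count the vertex plane partitions of shape $\lambda/\mu$ whose set of entries is $\{0,\ldots,k-1\}$. Then
\[
v^{(n,m)}(\aaa,\bb)=\sum_{k=0}^{|\lambda/\mu|}p_{\aaa,\bb,k}\binom{m+1}{k},
\]
where the term $k=0$ vanishes unless the shape is empty. In particular, $v^{(n,m)}(\aaa,\bb)$ is a polynomial in $m$.
\end{corollary}

\begin{theorem}[{\cite[\S5.4]{DHMR}}]\label{thm:lead}
For $\aaa\in\{0,1\}^n$, the polynomial $|\lambda|!\cdot v^{(n,m)}(\aaa)$ has degree $|\lambda|$. Its leading coefficient is $p_{\aaa,\zero,|\lambda|}=\SYT(\lambda')$, the number of standard tableaux of shifted shape $\lambda'$.
\end{theorem}

\subsubsection*{Outline}
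Section~\ref{sec:background} fixes conventions. Section~\ref{sec:arrays} introduces the partial sums and proves Theorem~\ref{thm:flow}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:char} and the enumerative results in Section~\ref{sec:enum}. Section~\ref{sec:final} has remarks on faces of higher dimension and on the remaining results of \cite{DHMR}.

\section{Background and preliminaries}\label{sec:background}

\subsection{Plane partitions}
The \emph{cells} of $\lambda/\mu$ are the pairs $(r,c)$ with $1\leq r\leq n$ and $\mu_r<c\leq\lambda_r$, drawn as in a matrix. A \emph{plane partition} fills the cells with nonnegative integers $\pi_{r,c}$ that weakly decrease from left to right and from top to bottom. We write $\lambda'$ for the conjugate of $\lambda$, so that column $c$ occupies the rows $\mu'_c<r\leq\lambda'_c$.

\subsection{Shifted standard tableaux}
The \emph{shifted diagram} of a partition $\nu$ with distinct parts consists of the pairs $(c,c+k-1)$ with $1\leq k\leq\nu_c$. A \emph{standard tableau} fills it bijectively with $1,\ldots,|\nu|$ so that rows and columns increase. Their number is $\SYT(\nu)$.

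\subsection{Flow polytopes}\label{sec:flows}
The graph $G(n,m)$ has a sink $s$ and nodes $(i,j)$ for $1\leq i\leq n$ and $0\leq j\leq m$. Each node $(i,j)$ has an edge to $(i,j+1)$ if $j<m$, and an edge to $(i+1,j)$, where $(n+1,j)$ means $s$. The \emph{flow polytope} $\FF_{G(n,m)}(\aaa,\bb)$ consists of the nonnegative edge weights for which outflow minus inflow is $a_i$ at $(i,0)$, is $-b_i$ at $(i,m)$, and is $0$ at all other nodes $(i,j)$. (If $m=0$, it is $a_i-b_i$ at $(i,0)$.) To show that two polytopes are \emph{integrally equivalent}, it suffices to give mutually inverse affine maps between them with integer coefficients.

\section{The $m$th Pitman--Stanley polytope as a polytope of arrays}\label{sec:arrays}

\begin{definition}
An \emph{array} is a real matrix $h=(h_{r,j})$, indexed by the \emph{positions} $(r,j)$ with $1\leq r\leq n+1$ and $0\leq j\leq m+1$, whose rows and columns weakly decrease and which satisfies
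\[
h_{r,0}=\lambda_r,\qquad h_{r,m+1}=\mu_r\quad(r\leq n),\qquad h_{n+1,j}=0.
\]
The positions with these prescribed entries form the \emph{frame}.
\end{definition}

Given $\xx\in\RR^{n\times m}$, put $\xx_0:=\aaa$, $\xx_{m+1}:=\bb$, and
\[
h_{r,j}:=x_{1,j}+\cdots+x_{n+1-r,j}.
\]
The columns of $h$ weakly decrease if and only if $\xx\geq0$, and its rows do so if and only if $\xx_0\dom\cdots\dom\xx_{m+1}$. The inverse map is $x_{n+1-r,j}=h_{r,j}-h_{r+1,j}$. Hence $\PS_n^m(\aaa,\bb)$ is integrally equivalent to the polytope of arrays, and we identify the two.

The differences along the rows of $h$ supply the flow. The resulting map is the one used in \cite{DHMR}.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Call $x_{i,j}$ the weight of the edge $(i,j-1)\to(i,j)$ and $y_{i,j}$ the weight of $(i,j)\to(i+1,j)$. With $\xx_0=\aaa$, $\xx_{m+1}=\bb$, and $y_{0,j}=0$, the equation at the node $(i,j)$ reads $y_{i,j}-y_{i-1,j}=x_{i,j}-x_{i,j+1}$. Given $\xx$, these equations have the unique solution
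\[
y_{i,j}=h_{n+1-i,j}-h_{n+1-i,j+1}.
\]
So all weights are nonnegative exactly when $h$ is an array.
\end{proof}

We read lattice points row by row, as in \cite[Rem.~3.9]{DHMR} and \cite[\S3.1]{JM}.

\begin{lemma}\label{lem:lattice}
The formula
\begin{equation}\label{eq:count}
h(\pi)_{r,j}:=\mu_r+\#\{c\mid (r,c)\in\lambda/\mu,\ \pi_{r,c}\geq j\}\qquad(r\leq n)
\end{equation}
defines a bijection from plane partitions of shape $\lambda/\mu$ with entries at most $m$ to integer arrays. For every cell $(r,c)$ and $0\leq j\leq m+1$,
\begin{equation}\label{eq:swap}
h(\pi)_{r,j}\geq c\iff\pi_{r,c}\geq j.
\end{equation}
\end{lemma}

\begin{proof}
Read column by column, an integer array is a chain of partitions $\lambda=\lambda^0\supseteq\cdots\supseteq\lambda^{m+1}=\mu$. Writing $j$ in the cells of $\lambda^j/\lambda^{j+1}$ turns such chains bijectively into plane partitions. Both formulas say that $\lambda^j/\mu$ is the set of cells with entry at least $j$.
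\end{proof}

\section{Characterization of vertices}\label{sec:char}

\subsection{Tile characterization}

\begin{definition}
Join two horizontally or vertically adjacent positions of an array when their entries are equal. The connected components are the \emph{tiles} of the array. A tile is \emph{free} if it does not meet the frame.
\end{definition}

\begin{lemma}[{cf.\ \cite[Prop.~3.2]{Pe}}]\label{lem:tiles}
The dimension of the smallest face containing an array $h$ is the number of free tiles of $h$. In particular, $h$ is a vertex if and only if it has no free tile, and all vertices are lattice points.
\end{lemma}

\begin{proof}
The affine hull of this face is cut out by the constraints that are tight at $h$. It therefore consists of the matrices with the prescribed frame that are constant on each tile of $h$, and these have one parameter for each free tile. If no tile is free, every entry of $h$ equals an entry of the frame and so is an integer.
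\end{proof}

\subsection{Window characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:lattice} and~\ref{lem:tiles}, every vertex has the form $h=h(\pi)$. We show that $h(\pi)$ fails to be a vertex if and only if $\pi$ has a window with unequal columns.

Suppose that $\pi$ has such a window. Let $\pi^+$ be obtained by copying the left column of the window onto the right one, and $\pi^-$ by copying the right column onto the left one. The rows still weakly decrease. The first operation can only raise entries and the second can only lower them. So the only column inequalities in doubt are the one at the top of the window in $\pi^+$ and the one at its bottom in $\pi^-$, and these are \eqref{eq:window}. Thus $\pi^+$ and $\pi^-$ are distinct plane partitions. Row $r$ of $\pi^+$ and row $r$ of $\pi^-$ together contain the same multiset of entries as two copies of row $r$ of $\pi$. By \eqref{eq:count},
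\[
h(\pi)=\tfrac12\bigl(h(\pi^+)+h(\pi^-)\bigr),
\]
so $h(\pi)$ is not a vertex.

Conversely, suppose that $h=h(\pi)$ is not a vertex. Take a free tile $T$, let $c$ be its entry, and let $i,\ldots,k$ be the rows that it meets. In each such row $r$ the entries equal to $c$ are consecutive, so they all belong to $T$. Since $T$ is free, $r\leq n$ and $\mu_r<c<\lambda_r$. Hence $(r,c)$ and $(r,c+1)$ are cells, and \eqref{eq:swap} gives
\[
(r,j)\in T\iff\pi_{r,c+1}<j\leq\pi_{r,c}\qquad(i\leq r\leq k).
\]
In particular the columns of $\{i,\ldots,k\}\times\{c,c+1\}$ are unequal. We check that this rectangle is a window.
\begin{itemize}
\item Suppose that $(i-1,c+1)$ is a cell, and let $j=\pi_{i,c}$. Then $(i,j)\in T$ and $(i-1,j)\notin T$, so $h_{i-1,j}\geq c+1$. By \eqref{eq:swap}, $\pi_{i-1,c+1}\geq j=\pi_{i,c}$.
\item Suppose that $(k+1,c)$ is a cell, and let $j=\pi_{k,c+1}+1$. Then $(k,j)\in T$ and $(k+1,j)\notin T$, so $h_{k+1,j}<c$. By \eqref{eq:swap}, $\pi_{k+1,c}\leq j-1=\pi_{k,c+1}$.\qedhere
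\end{itemize}
\end{proof}

\begin{example}\label{ex:window}
Let $\aaa=(1,1,0)$, $\bb=(0,0,1)$, and $m=1$, so that $\lambda/\mu=(2,2,1)/(1,0,0)$. Take
\ytableausetup{smalltableaux,centertableaux}
\[
\pi=\begin{ytableau}\none&1\\1&0\\0\end{ytableau}\,,\qquad
\pi^+=\begin{ytableau}\none&1\\1&1\\0\end{ytableau}\,,\qquad
\pi^-=\begin{ytableau}\none&1\\0&0\\0\end{ytableau}\,,\qquad
h(\pi)=\begin{pmatrix}2&2&1\\2&\mathbf{1}&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
The bold entry is a free tile, and the second row of $\pi$ is the corresponding window. In the original coordinates $\pi$ is the point $(0,1,1)$, halfway between $(0,2,0)$ and $(0,0,2)$.
\end{example}

\subsection{Comparison with the four conditions}

Fix columns $c$ and $c+1$ of a plane partition $\pi$, and put $\alpha=\mu'_c$ and $\beta=\lambda'_{c+1}$. The rows \emph{shared} by these columns are those with $\alpha<r\leq\beta$. Call a shared row $r$ \emph{tied} if $\pi_{r,c}=\pi_{r,c+1}$. Call an index $r$ with $\alpha\leq r\leq\beta$ a \emph{cut} if $\pi_{r,c+1}\geq\pi_{r+1,c}$, with the convention of Definition~\ref{def:window}. In this language, \cite[Def.~4.4]{DHMR} imposes the following conditions.
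\begin{itemize}
\item[(i)] If $\mu'_c=\mu'_{c+1}$ and $\lambda'_c=\lambda'_{c+1}$, all shared rows are tied.
\item[(ii)] If $\mu'_c=\mu'_{c+1}$ and $\lambda'_c>\lambda'_{c+1}$, row $r$ is tied for each cut $r>\alpha$, and a shared row just above a tied row is tied.
\item[(iii)] If $\mu'_c>\mu'_{c+1}$ and $\lambda'_c=\lambda'_{c+1}$, row $r+1$ is tied for each cut $r<\beta$, and a shared row just below a tied row is tied.
\item[(iv)] If $\mu'_c>\mu'_{c+1}$ and $\lambda'_c>\lambda'_{c+1}$, and there are cuts, the first being $i_{\min}-1$ and the last $i_{\max}$, then the rows $i_{\min}\leq r\leq i_{\max}$ are tied.
\end{itemize}

\begin{proposition}\label{prop:same}
A plane partition satisfies Definition~\ref{def:window} if and only if it satisfies (i)--(iv) for all $c$.
\end{proposition}

\begin{proof}
Fix $c$. We may assume $\alpha<\beta$, since otherwise nothing is required. The rows $i,\ldots,k$ form a window exactly when $i-1$ and $k$ are cuts. So Definition~\ref{def:window} asks that a row $r$ be tied whenever there is a cut less than $r$ and a cut at least $r$. This settles case (iv).

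If $\mu'_c=\mu'_{c+1}$ then $\alpha$ is a cut, and if $\lambda'_c=\lambda'_{c+1}$ then $\beta$ is a cut. This settles case (i). In case (ii) the requirement becomes that all shared rows up to and including the last cut are tied, and in case (iii) that all shared rows after the first cut are tied. These statements follow from (ii) and (iii), respectively. They also imply them, because both $r-1$ and $r$ are cuts when row $r$ is tied:
\[
\pi_{r-1,c+1}\geq\pi_{r,c+1}=\pi_{r,c}\geq\pi_{r+1,c}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:misprint}
The arXiv version of \cite[Def.~4.4]{DHMR} imposes (iv) only when $i_{\min}<i_{\max}$. This should read $i_{\min}\leq i_{\max}$, in agreement with the proof given there. Indeed, the plane partition $\pi$ of Example~\ref{ex:window} has $i_{\min}=i_{\max}=2$ and is not a vertex.
\end{remark}

\section{Enumeration of vertices}\label{sec:enum}

\subsection{Fixing the first column}

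When $\bb=\zero$, Lemma~\ref{lem:tiles} becomes a local test. In terms of flows, it says that no node uses both of its outgoing edges, as in \cite[Cor.~4.3]{DHMR}. This subsection is not needed for the two that follow.

\begin{lemma}\label{lem:local}
Let $\bb=\zero$. An array $h$ is a vertex if and only if $h_{r,j}\in\{h_{r,j-1},h_{r+1,j}\}$ for every position $(r,j)$ outside the frame.
\end{lemma}

\begin{proof}
If the condition holds, then from any position we reach the frame by moving left and down along equal entries, so no tile is free. Otherwise $h_{r,j-1}>h_{r,j}>h_{r+1,j}\geq0$ for some $(r,j)$. The entries above $(r,j-1)$ are then larger than $h_{r,j}$, and those to the right of $(r+1,j)$ are smaller. So the tile of $(r,j)$ stays in rows at most $r$ and columns at least $j$. The frame entries there are $0$, so this tile is free.
\end{proof}

\begin{definition}[{\cite[Sec.~5]{DHMR}}]\label{def:onedom}
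Let $\uu\dom\jj$ be vectors in $\{0,1\}^n$. Go through the zeros of $\uu$ from right to left, matching the zero at index $i$ with the last unmatched zero of $\jj$ at an index at most $i$. Write $\uu\dom_1\jj$ if matched indices always differ by at most $1$.
\end{definition}

If $\jj$ has its ones at $q_1<\cdots<q_t$, and $q_0:=0$, call the intervals $B_l:=\{q_{l-1}+1,\ldots,q_l\}$ the \emph{blocks} of $\jj$.

\begin{lemma}\label{lem:blocks}
For $\uu,\jj\in\{0,1\}^n$, we have $\uu\dom_1\jj$ if and only if $\uu$ has a one in every block of $\jj$.
\end{lemma}

\begin{proof}
If $\uu$ vanishes on $B_l$, then its $|B_l|$ zeros there would have to be matched into $B_l\cup\{q_{l-1}\}$, where $\jj$ has only $|B_l|-1$ zeros. If $\uu$ has a one in every block, then $\uu\dom\jj$. The matching then sends $i$ to $i-1$ when $i$ lies in a block and follows the last one of $\uu$ in that block, and it sends $i$ to $i$ otherwise.
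\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rec}]
By Lemma~\ref{lem:local}, $(\xx_1,\ldots,\xx_m)$ is a vertex of $\PS_n^m(\aaa,\zero)$ if and only if $\xx_1$ is a vertex of $\PS_n^1(\aaa,\zero)$ and $(\xx_2,\ldots,\xx_m)$ is a vertex of $\PS_n^{m-1}(\xx_1,\zero)$. By the same lemma, a point $\xx_1$ of $\PS_n^1(\aaa,\zero)$ is a vertex exactly when its partial sums agree with those of $\aaa$ at each index in its support. If $\chi(\xx_1)=\jj$, this means $x_{q_l,1}=\sum_{i\in B_l}a_i$ for all $l$.

For any $\jj$, the vector with these entries and zeros elsewhere is dominated by $\aaa$. By Lemma~\ref{lem:blocks} it has the same support as $\jj$ exactly when $\chi(\aaa)\dom_1\jj$. So $\chi$ maps the possible first columns bijectively onto $\{\jj\mid\chi(\aaa)\dom_1\jj\}$. Induction on $m$, starting from $v^{(n,0)}=1$, now shows both that $v^{(n,m)}(\aaa)$ depends only on $\chi(\aaa)$ and that the recurrence holds.
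\end{proof}

Gusev, Kiritchenko, and Timorin \cite[Prop.~2.1]{GKT} count the vertices of Gelfand--Tsetlin polytopes by a similar projection.

\subsection{The expansion in binomial coefficients}

\begin{proof}[Proof of Corollary~\ref{cor:binom}]
We argue as in \cite{DHMR}. Definition~\ref{def:window} only compares entries, so it is invariant under increasing relabelings. Hence each $k$-element subset of $\{0,\ldots,m\}$ is the set of entries of exactly $p_{\aaa,\bb,k}$ vertex plane partitions. Sum over all subsets and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The leading term of $v^{(n,m)}(\aaa)$}

\begin{proof}[Proof of Theorem~\ref{thm:lead}]
Let $N=|\lambda|$. Since $\aaa\in\{0,1\}^n$, the parts of $\lambda'$ are distinct. By Corollary~\ref{cor:binom} it suffices to show that $p_{\aaa,\zero,N}$ equals the positive integer $\SYT(\lambda')$.

A plane partition with distinct entries is a vertex plane partition exactly when it has no window. If $(k,c+1)$ is a cell of $\lambda$ with $c\geq1$, then so is $(k+1,c)$, because $\lambda'_c>\lambda'_{c+1}$. If moreover $\pi_{k,c+1}\geq\pi_{k+1,c}$, then $\{1,\ldots,k\}\times\{c,c+1\}$ is a window. Conversely, every window gives such an inequality at its bottom row. So $p_{\aaa,\zero,N}$ counts the bijective fillings of $\lambda$ by $0,\ldots,N-1$ that satisfy each of
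\[
\pi_{k,c}>\pi_{k+1,c},\qquad \pi_{k+1,c}>\pi_{k,c+1}
\]
whenever its two cells exist. (Together these force the rows to decrease.) As in \cite{DHMR}, write $N-\pi_{k,c}$ at the place $(c,c+k-1)$ of the shifted diagram of $\lambda'$. The first family of inequalities says that the rows of the result increase, and the second says that its columns do.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Polynomiality of the number of $d$-faces}

Let $f_d^{(n,m)}(\aaa,\bb)$ count the $d$-dimensional faces of $\PS_n^m(\aaa,\bb)$. Its polynomiality in $m$ is announced in \cite[\S7.4]{DHMR} as future work of Dugan. It also follows from Lemma~\ref{lem:tiles}.

\begin{proposition}
For fixed $n$, $\aaa$, $\bb$, and $d\geq0$, the function $m\mapsto f_d^{(n,m)}(\aaa,\bb)$ is a nonnegative integer combination of the polynomials $\binom{m+1}{k}$ with $0\leq k\leq n(2n+d)$.
\end{proposition}

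\begin{proof}
If $\aaa=\bb$ the polytope is a point, so assume $\aaa\neq\bb$. Two arrays lie in the relative interior of the same face exactly when they have the same tight inequalities, that is, the same tiling. So we count tilings of arrays with $d$ free tiles.

A tiling determines the nonempty set $J\subseteq\{0,\ldots,m\}$ of indices $j$ for which columns $j$ and $j+1$ differ. Fix $J$, let $k=|J|$, and merge each run of equal columns into one. This preserves the number of free tiles, and it is a bijection onto the tilings of the arrays of $\PS_n^{k-1}(\aaa,\bb)$ with distinct columns. The count for $J$ thus depends only on $k$, and there are $\binom{m+1}{k}$ choices of $J$. Finally, an array with $d$ free tiles has at most $2n+1+d$ distinct entries. Each of its first $n$ rows therefore drops at most $2n+d$ times, so $k\leq n(2n+d)$.
\end{proof}

\subsection{Other results on flows and faces}

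The paper \cite{DHMR} also treats splits, merges, and unsplittable flows for $\bb\neq\zero$, transfer-matrix formulas, and a recurrence for the number of $d$-faces when $\bb=\zero$. The proofs above do not use these results, and we have not reproved them.

\end{document}
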